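\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FT}{\mathcal{F}^{\leq T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title[Rational points on odd hyperelliptic curves, on average]{A short proof that the average number of rational points on odd hyperelliptic curves is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alpoge's theorem that genus two curves over $\Q$ with a marked Weierstrass point, ordered by height, have boundedly many rational points on average. Like the original, it takes as given Vojta's inequality and the Bhargava--Gross bound on $2$-Selmer groups. The main part of the original proof, an explicit gap principle, is here deduced from a single inequality for N\'eron's local symbol, which is an instance of the maximum principle. We use no Kummer surfaces, theta functions or Igusa invariants, and neither Stoll's height bounds nor the Kabatiansky--Levenshtein bound. The proof is the same in every genus $g\geq 2$.
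\end{abstract}

\maketitle

\section{Introduction}

A curve of genus two over $\Q$ can have many rational points: one studied in \cite{MS} has at least $642$. Such curves ought to be very rare. In 2018 Alpoge \cite{Alp} proved that, among curves with a rational Weierstrass point, they are rare enough for the average number of points to be finite. Our purpose is to give a short proof of this.

Fix $g\geq 2$ and put $n:=2g+1$. Let $\F$ be the set of polynomials
$$f(x)=x^n+a_2x^{n-2}+\cdots+a_n\in\Z[x]$$
with nonzero discriminant. Put $H(f):=\max_i|a_i|^{1/i}$ and $\FT:=\{f\in\F: H(f)\leq T\}$. Let $C_f$ be the smooth projective curve $y^2=f(x)$. It has genus $g$ and a rational Weierstrass point $\infty$.

\begin{thm}\label{main}
$$\limsup_{T\to\infty}\ \frac{1}{\#\FT}\sum_{f\in\FT}\#C_f(\Q)<\infty.$$
\end{thm}

The case $g=2$ is the main theorem of \cite{Alp}. For general $g$ the theorem is due to Yu, Yuan and Zhou \cite{YYZ}, who deduce it from their quantitative form of the uniform Mordell conjecture. So our contribution is the proof. We treat all $g$ because doing so takes no extra work.

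\section{Notation, previous results, and outline of the argument}

\subsection{Notation.}
Implied constants depend only on $g$, and on $\eps$ where it appears. Put $D:=2+3+\cdots+n=2g^2+3g$. Given $a_2,\dots,a_{n-1}$, at most $n-1$ values of $a_n$ make the discriminant vanish, so $\#\FT\asymp T^D$.

When $f$ is understood we write $H:=H(f)\geq 1$ and $h:=\log H$. We write $\Delta$ for the discriminant of $f$, $\iota$ for the hyperelliptic involution, $J_f$ for the Jacobian, and $r=r(f)$ for the rank of $J_f(\Q)$. We embed $C_f$ in $J_f$ by $P\mapsto P-\infty$, so that $\iota P=-P$. The N\'eron--Tate pairing $\pair{\cdot}{\cdot}$, normalized by (N4) below, makes $J_f(\Q)\otimes\R$ a Euclidean space, with lengths $|P|$ and angles $\theta_{P,Q}$.

Since $f$ is monic of odd degree, every affine rational point is of the form $P=(s/d^2,t/d^n)$ with $s,t,d\in\Z$, $d\geq1$ and $\gcd(s,d)=1$. Our na\"ive height is
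$$L(P):=\log\max(|s|,Hd^2).$$

Let $k$ be the splitting field of $f$. For a place $v$ of $k$, let $|\cdot|_v$ extend the usual absolute value on $\Q_v$, and let $m_v:=[k_v:\Q_v]/[k:\Q]$. To \emph{sum over $v$} means to sum with the weights $m_v$. Put $H_v:=1$ for finite $v$ and $H_v:=H$ for archimedean $v$, and put $X_v(P):=\max(|x(P)|_v,H_v)$. Then
\begin{equation}\label{sums}
\sum_v m_v\log H_v=h,\qquad \sum_v m_v\log X_v(P)=L(P).
\end{equation}
At a place $v$, the notation $a\lesssim b$ means $a\leq b$ if $v$ is finite, and $a\ll b$ if $v$ is archimedean. Taking logarithms of such inequalities and summing over $v$ costs only $O(1)$. For example, a root $\alpha$ of $f$ is an algebraic integer with all conjugates at most $2H$ in modulus, so $|\alpha|_v\lesssim H_v$.

\subsection{Previous results.}
Each set $C_f(\Q)$ is finite by Faltings' theorem \cite{Fal}. Beyond this we use two deep results. Both are also taken as given in \cite{Alp}.

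\begin{thm}[Vojta's inequality]\label{vojta}
There is a constant $A=A(g)>1$ with the following property. If $f\in\F$ has $h\geq1$, and $P,Q\in C_f(\Q)$ satisfy $|Q|\geq A\sqrt h$ and $|P|\geq A|Q|$, then $\cos\theta_{P,Q}\leq 0.711$.
\end{thm}

This is due to Vojta \cite{Voj} and Bombieri \cite{Bom}; for the dependence on the curve see \cite{BGP,dD}. The number $0.711$ is just a convenient constant above $1/\sqrt2$. A fully explicit statement, with the constant $\sqrt{1.01/g}<0.711$, is \cite[Theorem 1.9]{YYZ}. There $h$ is replaced by the admissible self-intersection $\bar\omega_a^2$. This is at most $12h_{\mathrm{Fal}}(J_f)+O(1)$ \cite[\S1.2]{YYZ}, hence $O(h)$ by the comparison of the Faltings height with a Weil height \cite{Fal}.

Call $f$ \emph{minimal} if there is no prime $p$ with $p^{2i}\mid a_i$ for all $i$.

\begin{thm}[Bhargava--Gross \cite{BG}]\label{bg}
When the minimal $f\in\F$ are ordered by $H(f)$, the average size of the $2$-Selmer group of $J_f$ is $3$.
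\end{thm}

We also use the textbook theory of N\'eron's local symbols; see \cite{Ner}, \cite{Gro} or \cite[III.5, IV.1--2]{Lan}. For degree zero divisors $Z,Z'$ with disjoint supports in $C_f(\bar k_v)$ there is a real number $(Z,Z')_v$, with the following properties. Functions are evaluated on divisors in the usual way.
\begin{itemize}
\item[(N1)] The symbol is symmetric, biadditive and invariant under isomorphisms of curves. The function $Q\mapsto(Z,Q-Q_0)_v$ is continuous away from the support of $Z$, and $(\dv\varphi,Z')_v=-\log|\varphi(Z')|_v$.
\item[(N2)] Let $v$ be finite. Take a regular model over a finite extension of $k_v$ over which the points of $Z,Z'$ are rational. Then $(Z,Z')_v=(\overline Z+\Phi)\cdot\overline{Z'}$. Here bars denote closures, $\Phi$ is any vertical $\Q$-divisor for which $\overline Z+\Phi$ is orthogonal to every component of the special fibre, and intersection numbers are scaled by $-\log|\varpi|_v$ for a uniformizer $\varpi$.
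\item[(N3)] Let $v$ be archimedean. Then $(Z,Z')_v=u(Z')$, where $u$ is the function on $C_f(\CC)$, unique up to an additive constant, such that $u+\mathrm{ord}_P(Z)\log|\tau|$ is harmonic near $P$ for each point $P$ and local parameter $\tau$ at $P$.
\item[(N4)] If $Z,Z'$ are supported in $C_f(k)$, then $\sum_v m_v(Z,Z')_v=-\pair{Z}{Z'}$, and almost all terms vanish.
\end{itemize}

Let us compare the earlier proofs. The difficulty in Theorem \ref{main} lies with the points that are too large to count directly and too small for Theorem \ref{vojta}. For these one wants Mumford's gap principle \cite{Mum65} with an error that is a small explicit multiple of $h$. Alpoge obtains it from explicit formulas on the Kummer surface, Stoll's bounds at the finite places, and an analysis of theta functions and Igusa invariants at infinity, after partitioning the points according to their position in $J_f(\CC)$. The uniform bound $\#C_f(\Q)\leq c^{1+r}$ of \cite{DGH,Kuh} does not suffice, because Theorem \ref{bg} requires the base to be at most $2$. Yu, Yuan and Zhou \cite{YYZ} reach such a base for all curves. They do so through a quantitative Bogomolov conjecture, which rests on admissible pairings, Zhang's $\varphi$-invariant and analysis on degenerating hyperbolic surfaces.

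\subsection{Outline of the argument.}
We keep Alpoge's division into small, medium and large points, and his method for counting small points. The height $L$ merges his two cases into one. The use of spherical codes, which he traces to Silverman, Helfgott and Helfgott--Venkatesh \cite{HV}, is also retained. As in \cite{YYZ}, a bound of the strength of Rankin's \cite{Ran} is enough, and we include its short proof.

The new step is Lemma \ref{key}. It bounds the symbol $(P-\iota P,Q-\iota Q)_v$ in terms of a coordinate $z$ on the line $C_f/\iota$, and the bound is insensitive to collisions among the branch points. Taking $z=x$ gives an upper bound for $\pair PQ$. Taking $z=1/(x-\alpha)$, with $\alpha$ the root nearest to $x(P)$, and letting $Q\to P$ gives a lower bound for $|P|^2$. For $g=2$ the two bounds read
$$2\pair PQ\leq L(P)+L(Q)-h+O(1),\qquad |P|^2\geq 2L(P)-5h-O(1).$$
Together they give the gap principle.

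Some ingredients of this step are known. Holmes \cite{Hol} compares canonical and na\"ive heights on hyperelliptic Jacobians by pairing a divisor with its conjugate, with error terms that depend on a resolution of the model and on Green's functions. Splitting $P-\infty$ into parts that are even and odd under $\iota$ is a standard device; see \cite{BBM}. At finite places we use Mumford's pullback of divisors on a normal surface \cite{Mum61}. The loss $5h=\frac14\log H^{20}$ matches the bound of one quarter of the valuation of the discriminant, which M\"uller and Stoll \cite{MS} prove at finite places in genus two. For other recent work on heights on these Jacobians see \cite{LT,Kan}.

\section{The partition}

With $A$ as in Theorem \ref{vojta}, we divide the affine rational points of $C_f$ into three sets:
\begin{align*}
\I_f&:=\{P: L(P)\leq(2g+4)h\}&&\text{(small)},\\
\II_f&:=\{P\notin\I_f: |P|<A\sqrt h\}&&\text{(medium)},\\
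\III_f&:=\{P\notin\I_f: |P|\geq A\sqrt h\}&&\text{(large)}.
\end{align*}
A rational root of $f$ is an integer of size at most $2H$. So once $H\geq2$, every rational point with $y=0$ is small.

\section{Proof of Theorem \ref{main}}

\subsection{Small points.}
Following \cite{Alp}, we fix the $x$-coordinate and count the curves, one coefficient at a time.

\begin{lem}\label{small}
$\sum_{f\in\FT}\#\I_f\ll T^{D-\frac12+\eps}$.
\end{lem}

\begin{proof}
Put $X:=\max(|s|,Td^2)$. A small point has $|s|\leq H^{2g+4}$ and $d^2\leq H^{2g+3}$, so $T\leq X\leq T^{2g+4}$. It therefore suffices to count the solutions of
\begin{equation}\label{curve}
t^2=s^n+\sum_{i=2}^n a_is^{n-i}d^{2i},\qquad t\geq0,\quad |a_i|\leq T^i,\quad \gcd(s,d)=1,
\end{equation}
with $X$ in this range. Fix $s$, $d$ and $a_2$, and put $w:=Td^2/X\leq1$. The term of \eqref{curve} containing $a_i$ has size at most $w^iX^n$.

First choose $t$. It lies in an interval of length $O(w^3X^{n/2})$. If $w\geq\frac14$, this holds because $t\ll X^{n/2}$. If $w<\frac14$, it holds because $|s|=X$, so $t^2\geq X^n/2$, while $t^2$ is known up to $O(w^3X^n)$. Also $t^2$ is a known unit modulo $d^6$, so $t$ lies in $O(T^\eps)$ classes modulo $d^6$. This leaves $O(T^\eps(1+T^3X^{n/2-3}))$ choices.

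Next choose $a_3,\dots,a_{n-1}$ in order. When we come to $a_i$, the sum $\sum_{j\geq i}a_js^{n-j}d^{2j}$ is known, which determines $a_i$ modulo $d^2$. Moreover $a_i$ lies in an interval of length $O(wT^i)$. This is trivial if $w\geq\frac14$. Otherwise it holds because $|s|=X$ and $a_is^{n-i}d^{2i}$ is known up to $O(w^{i+1}X^n)$. This leaves $O(1+T^{i+1}/X)$ choices. Finally, $a_n$ is determined.

There are $O(T^2)$ values of $a_2$, and $O(Y^{3/2}T^{-1/2})$ pairs $(s,d)$ with $Y\leq X<2Y$. So such a dyadic range contributes $O(T^\eps B(Y))$, where
$$B(Y):=T^{3/2}Y^{3/2}\bigl(1+T^3Y^{g-5/2}\bigr)\prod_{i=3}^{n-1}\Bigl(1+\frac{T^{i+1}}{Y}\Bigr).$$
As $B$ is convex in $\log Y$, its maximum on $[T,T^{2g+4}]$ is at an endpoint. We have
$$B(T)\asymp T^{D-g+\frac12},\qquad B(T^{2g+4})\asymp T^{3g+\frac{15}2}+T^{D-g+\frac12},$$
and both are $O(T^{D-\frac12})$ since $g\geq2$. Summing over $O(\log T)$ ranges finishes the proof.
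\end{proof}

\subsection{Medium points.}

\subsubsection{The local inequality.}
For $P,Q\in C_f(k_v)$ with $Q\neq P,\iota P$, put
$$K_v(P,Q):=\tfrac12(P-\iota P,\,Q-\iota Q)_v.$$

\begin{lem}\label{key}
Let $z=x$, or let $z=1/(x-\alpha)$ for a root $\alpha$ of $f$. Let $P,Q\in C_f(k_v)$ have $z(P),z(Q)$ finite and distinct. Let $e_1,\dots,e_n$ be the finite branch values of $z$, and let $R$ be the largest of $|z(P)|_v$, $|z(Q)|_v$ and the $|e_i|_v$. Then
$$\exp|K_v(P,Q)|\lesssim\frac{R}{|z(P)-z(Q)|_v}.$$
\end{lem}

\begin{proof}
Scale $z$ so that $R=1$. Let $W$ be the Weierstrass point at which $z$ has its double pole. We may assume that $P\neq\iota P$.

\emph{Suppose $v$ is finite.} Over a finite extension of $k_v$ the curve has an equation $Y^2=\prod(z-e_i)$. Let $\mathcal C$ be the associated Weierstrass model. Its special fibre is reduced and irreducible, since a monic polynomial of odd degree is not a square. In particular $\mathcal C$ is normal. The chart $Y'^2=z'\prod(1-e_iz')$, with $z'=1/z$, shows that $\mathcal C$ is smooth along $\overline W$. All this holds in residue characteristic $2$ as well. Resolve the singular points of $\mathcal C$ and let $E_j$ be the exceptional curves. They miss $\overline W$, and their intersection matrix is negative definite \cite[\S\S8.3, 9.1]{Liu}.

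Let $P^*=\overline P+\sum c_jE_j$ be the unique such $\Q$-divisor orthogonal to all the $E_j$. It is effective. Indeed, write $\sum c_jE_j=\Phi_+-\Phi_-$ with $\Phi_\pm$ effective and without common components. Then $0=P^*\cdot\Phi_-\geq-\Phi_-^2$, so $\Phi_-=0$. Define $(\iota P)^*$ likewise. We have
$$\dv(z-z(P))=P^*+(\iota P)^*-2\overline W,$$
because the difference of the two sides is supported on the $E_j$ and orthogonal to them. Since $z(Q)$ is integral, $\overline Q$ misses $\overline W$. Hence $P^*\cdot\overline Q$ and $(\iota P)^*\cdot\overline Q$ are nonnegative numbers with sum $-\log|z(P)-z(Q)|_v$, and so
$$\bigl|(P^*-(\iota P)^*)\cdot\overline Q\bigr|\leq-\log|z(P)-z(Q)|_v.$$
The same holds with $\iota Q$ in place of $Q$. Finally, $P^*-(\iota P)^*$ is orthogonal to the $E_j$ and to the whole special fibre, hence also to the one remaining component. The claim now follows from (N2).

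\emph{Suppose $v$ is archimedean.} Let $u$ be the function attached to $P-\iota P$ by (N3), normalized by $u(W)=0$. Then $u+u\circ\iota$ is harmonic everywhere and vanishes at $W$. So $u\circ\iota=-u$ and $K_v(P,Q)=u(Q)$. Put $M(\rho):=\max_{|z|=\rho}u$.

The function $u+\log|z-z(P)|$ is subharmonic away from $W$, since the singularities cancel at $P$ and it tends to $-\infty$ at $\iota P$. By the maximum principle,
\begin{equation}\label{max}
u+\log|z-z(P)|\leq M(18)+\log19\qquad\text{on }\{|z|\leq18\}.
\end{equation}
In particular $M(2)\leq M(18)+\log19$.

On the other hand, $\{|z|\geq2\}$ is a double cover of a disc ramified only at $W$. So it is itself a disc, with coordinate $\tau=\sqrt{2/z}$. On it $M(2)-u$ is harmonic and nonnegative, with value $M(2)$ at $\tau=0$. Harnack's inequality gives $M(2)-u\geq\frac12M(2)$ on $|\tau|=\frac13$, that is, $2M(18)\leq M(2)$.

Therefore $M(18)\leq\log19$. Evaluating \eqref{max} at $Q$ and at $\iota Q$ gives $|u(Q)|+\log|z(P)-z(Q)|\leq2\log19$.
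\end{proof}

\subsubsection{An upper bound on $\pair PQ$.}

\begin{lem}\label{upper}
If $P,Q\in C_f(\Q)$ are affine and $x(P)\neq x(Q)$, then
$$2|\pair PQ|\leq L(P)+L(Q)-h+O(1).$$
\end{lem}

\begin{proof}
Take $z=x$ in Lemma \ref{key}. Then $R\lesssim\max(X_v(P),X_v(Q))\leq X_v(P)X_v(Q)/H_v$. Take logarithms and sum over $v$. Since $P-\iota P$ represents $2P$ in $J_f$, (N4) gives $\sum m_vK_v(P,Q)=-2\pair PQ$. The terms $\log|x(P)-x(Q)|_v$ sum to zero by the product formula, and \eqref{sums} gives the rest.
\end{proof}

\subsubsection{A lower bound on $|P|^2$.}
Let $N:=\binom n2=g(2g+1)$, so that $|\Delta|_v^{1/2}$ is a product of $N$ distances between roots.

\begin{lem}\label{lower}
If $P\in C_f(\Q)$ is affine and $y(P)\neq0$, then
$$|P|^2\geq gL(P)-\tfrac N2h-O(1).$$
\end{lem}

\begin{proof}
Write $\xi:=x(P)$ and $X_v:=X_v(P)$. We first show that the limits
$$\kappa_v:=\lim_{Q\to P}\bigl(K_v(P,Q)+\log|x(Q)-\xi|_v\bigr),\qquad Q\in C_f(k_v),$$
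exist and satisfy
\begin{equation}\label{self}
\sum_v m_v\kappa_v=-2|P|^2.
\end{equation}
Invariance under $\iota$ gives $K_v(P,Q)=(P-\iota P,Q-\infty)_v$. Fix a Weierstrass point $W_0=(\alpha_0,0)$. The function $(x-\xi)/(x-\alpha_0)$ has divisor $P+\iota P-2W_0$ and value $1$ at $\infty$. Subtracting this divisor from $P-\iota P$, we get from (N1) that
$$K_v(P,Q)+\log|x(Q)-\xi|_v=2(W_0-\iota P,\,Q-\infty)_v+\log|x(Q)-\alpha_0|_v.$$
The right side is continuous at $Q=P$. Since $W_0-\iota P$ represents $P$ up to $2$-torsion, (N4) and the product formula give \eqref{self}.

We now claim that, at every place,
\begin{equation}\label{diag}
e^{\kappa_v}\lesssim\frac{|f(\xi)|_v}{X_v^{2g}}\cdot\frac{H_v^N}{|\Delta|_v^{1/2}}.
\end{equation}
Granting this, take logarithms and sum over $v$. The product formula removes $f(\xi)$ and $\Delta$, leaving $-2|P|^2\leq-2gL(P)+Nh+O(1)$, as required.

To prove \eqref{diag}, suppose first that $|\xi|_v>1$ if $v$ is finite, or that $|\xi|_v>4H$ if $v$ is archimedean. Then $X_v^{2g+1}\lesssim|f(\xi)|_v$, and in any case $|\Delta|_v^{1/2}\lesssim H_v^N$. Lemma \ref{key} with $z=x$ gives $e^{\kappa_v}\lesssim X_v$, and \eqref{diag} follows.

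Otherwise $X_v\lesssim H_v$. Let $\alpha$ be a root nearest to $\xi$ at $v$, and let $\beta\neq\alpha$ be a root nearest to $\alpha$. Put $\eta:=|\xi-\alpha|_v$ and $\rho:=|\alpha-\beta|_v$. Take $z=1/(x-\alpha)$, whose finite branch values are $0$ and $1/(\gamma-\alpha)$ for the roots $\gamma\neq\alpha$. As $Q\to P$ we have $R\to\max(\eta^{-1},\rho^{-1})$ and $|x(Q)-\xi|_v/|z(Q)-z(P)|_v\to\eta^2$. So Lemma \ref{key} gives
$$e^{\kappa_v}\lesssim\eta\cdot\frac{\max(\eta,\rho)}{\rho}\lesssim\eta\prod_{\gamma\neq\alpha}\frac{|\xi-\gamma|_v}{|\alpha-\gamma|_v}=\frac{|f(\xi)|_v}{|f'(\alpha)|_v}.$$
The second inequality holds because $\max(\eta,|\alpha-\gamma|_v)\lesssim|\xi-\gamma|_v$ for every root $\gamma$, by the choice of $\alpha$. Finally, bounding each of the $N-2g$ distances between roots other than $\alpha$ trivially,
$$|\Delta|_v^{1/2}\lesssim|f'(\alpha)|_vH_v^{N-2g}\lesssim|f'(\alpha)|_vH_v^NX_v^{-2g}.$$
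This proves \eqref{diag}.
\end{proof}

\subsubsection{The gap principle.}

\begin{cor}\label{gap}
There is a constant $H_0=H_0(g)\geq3$ such that the following holds when $H\geq H_0$. Every $P\in\II_f\cup\III_f$ has $|P|\geq\sqrt h$. If $P\neq Q$ lie in $\II_f\cup\III_f$ and $|Q|\leq|P|\leq\frac54|Q|$, then $\cos\theta_{P,Q}\leq0.7$.
\end{cor}

\begin{proof}
Since $L(P)>(2g+4)h$, Lemma \ref{lower} gives $|P|^2\geq g(g+\frac72)h-O(1)$, and likewise for $Q$. This proves the first claim. The second is clear if $Q=\iota P$. Otherwise use Lemma \ref{lower} to eliminate $L(P)$ and $L(Q)$ from Lemma \ref{upper}. The result is Mumford's inequality in the explicit form
$$\pair PQ\leq\frac{|P|^2+|Q|^2}{2g}+gh+O(1).$$
Dividing by $|P||Q|$, we find that for large $h$
$$\cos\theta_{P,Q}\leq\frac1{2g}\Bigl(\frac54+\frac45\Bigr)+\frac2{2g+7}+O(1/h)\leq\frac{41}{80}+\frac2{11}+O(1/h).$$
It remains to note that $\frac{41}{80}+\frac2{11}<0.695$.
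\end{proof}

\subsubsection{Sphere packing.}

\begin{lem}[cf.\ Rankin \cite{Ran}]\label{packing}
If $b_1,\dots,b_M\in\R^r$ are unit vectors with $\pair{b_i}{b_j}\leq0.711$ for $i\neq j$, then $M\ll1.87^r$.
\end{lem}

\begin{proof}
We may assume $r\geq1$. Let $\theta$ be the acute angle with $\cos^2\theta=0.712$. Let $\Gamma_i$ be the solid right circular cone with apex $0$, axis $b_i$, height $\cos\theta$ and base radius $\sin\theta$. It lies in the unit ball. If a nonzero vector lies in $\ell$ of these cones, then projecting the sum of the corresponding $b_i$ onto it gives
$$0.712\,\ell^2\leq\Bigl|\sum b_i\Bigr|^2\leq\ell+0.711\,\ell^2,$$
so $\ell\leq1000$. Let $V_r$ be the volume of the unit ball in $\R^r$. Comparing volumes,
$$M\cdot\frac1rV_{r-1}\sin^{r-1}\theta\cos\theta\leq1000\,V_r\leq2000\,V_{r-1}.$$
Since $1/\sin\theta=0.288^{-1/2}<1.864$, we get $M\ll r\cdot1.864^r\ll1.87^r$.
\end{proof}

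Say that $P$ lies in the $j$th \emph{shell} if $(\frac54)^j\leq|P|<(\frac54)^{j+1}$.

\begin{lem}\label{medium}
If $H\geq H_0$, then $\#\II_f\ll1.87^r$.
\end{lem}

\begin{proof}
Medium points have $\sqrt h\leq|P|<A\sqrt h$, so they lie in $O(1)$ shells. By Corollary \ref{gap}, Lemma \ref{packing} applies to the vectors $P/|P|$ from each shell.
\end{proof}

\subsection{Large points.}

\begin{lem}\label{large}
If $H\geq H_0$, then $\#\III_f\ll1.87^r$.
\end{lem}

\begin{proof}
Fix an integer $m$ with $(\frac54)^{m-1}\geq A$, and sort the large points into $m$ classes by the index of their shell modulo $m$. Consider two distinct points of one class. If they lie in the same shell, Corollary \ref{gap} applies. If not, their lengths differ by a factor of at least $A$, and Theorem \ref{vojta} applies. Either way the cosine of their angle is at most $0.711$. Now apply Lemma \ref{packing} to each class.
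\end{proof}

\subsection{Conclusion of the proof.}

\begin{proof}[Proof of Theorem \ref{main}]
The finitely many $f$ with $H(f)<H_0$ contribute $O(1)$ points, by Faltings' theorem. Hence Lemmas \ref{small}, \ref{medium} and \ref{large} give
$$\sum_{f\in\FT}\#C_f(\Q)\ll T^D+\sum_{f\in\FT}2^{r(f)}.$$
Since $2^{r(f)}\leq\#\mathrm{Sel}_2(J_f)$, Theorem \ref{bg} shows that the minimal $f$ contribute $O(T^D)$ to the last sum, for every $T\geq1$. An arbitrary $f$ comes from a minimal $f_0$ by a substitution $a_i\mapsto q^{2i}a_i$ with $q$ a positive integer, and then $C_f\cong C_{f_0}$ and $H(f)=q^2H(f_0)$. So the whole sum is $\ll\sum_{q\geq1}(T/q^2)^D\ll T^D\asymp\#\FT$.
\end{proof}

\section{Remarks on the constants}

The height $L(P)$ is at least the logarithmic Weil height of $x(P)$. So Lemmas \ref{medium} and \ref{large} show that each $C_f$ has $O(1.87^r)$ rational points for which that Weil height exceeds $(2g+4)h$. For $g=2$ this recovers the bound $O(1.872^r)$ of \cite{Alp} for points of height greater than $8h$.

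Vojta's inequality is often stated with $\frac34$ in place of $0.711$. The proof of Lemma \ref{packing} gives a base less than $2$ for any constant below $\frac34$. The version with $\frac34$ itself also suffices for Theorem \ref{main}, if in Lemma \ref{large} one uses the Kabatiansky--Levenshtein bound \cite{KL}, which is $O(1.888^r)$ for that constant.

\end{document}
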